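\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organisation}{Organisation}

\newcommand{\R}{{\mathbb R}}

\numberwithin{equation}{section}

\begin{document}


\title[A pointwise approach to orthonormal Strichartz estimates]{On a pointwise approach to the Strichartz estimates for orthonormal systems with regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bez, Hong, Lee, Nakamura and Sawano determined, up to an endpoint in part of the range, the best exponent $\alpha$ in the estimate
\[
\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^p_tL^q_x}\lesssim\|\lambda\|_{\ell^\alpha}
\]
for systems $(f_j)_j$ which are orthonormal in $\dot{H}^s(\R^d)$, $0<s<\frac d2$. We give a short proof of their theorem in its full range. The main step is an elementary pointwise inequality of Hedberg type. It turns the sharp estimate for $s>0$ into two applications of the theorem of Frank and Sabin for $s=0$, with the coefficients raised to two different powers. This reduction uses no frequency decomposition, no Lorentz or Schatten spaces, and no interpolation theorem.
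\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $d\geq1$ and let $p,q\in(1,\infty)$ satisfy $\frac2p+\frac dq=d$. A single solution of the free Schr\"odinger equation then obeys the classical non-endpoint Strichartz estimate\footnote{Constants implicit in $\lesssim$ may depend on the dimension and the exponents, but never on the orthonormal system or the coefficients.}
\begin{equation}\label{e:classical}
\big\||e^{it\Delta}f|^2\big\|_{L^p_tL^q_x}\lesssim\|f\|_{L^2(\R^d)}^2;
\end{equation}
see \cite{KeelTao} and the references there. This note concerns its extension
\begin{equation}\label{e:main}
\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^p_tL^q_x}\lesssim\|\lambda\|_{\ell^\alpha}
\end{equation}
to orthonormal systems $(f_j)_j$ and complex sequences $\lambda=(\lambda_j)_j$. Summing \eqref{e:classical} gives $\alpha=1$. Frank, Lewin, Lieb and Seiringer \cite{FLLS} found the best value of $\alpha$ for $q\leq\frac{d+2}{d}$, and Frank and Sabin \cite[Theorem 8]{FS1} enlarged the range of $q$ as follows.

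\begin{theorem}[\cite{FLLS,FS1}]\label{t:FS}
Let $d\geq1$, $1\leq q<\frac{d+1}{d-1}$ and $\frac2p+\frac dq=d$. Then \eqref{e:main} is valid with $\alpha=\frac{2q}{q+1}$ for every orthonormal system in $L^2(\R^d)$ and every $\lambda\in\ell^\alpha$.
\end{theorem}

\subsection{Initial data with regularity}
Now let $(f_j)_j$ be orthonormal in the homogeneous Sobolev space $\dot H^s(\R^d)$, where $0<s<\frac d2$. Scaling forces
\begin{equation}\label{e:scaling}
2s=d-\frac2p-\frac dq .
\end{equation}

\begin{notation}
Define $\alpha^*(p,q)$ and $\kappa(p,q)$ by
\[
\frac{1}{\alpha^*(p,q)}=\frac{1}{dp}+\frac1q,\qquad \kappa(p,q)=\frac{2}{dp}+\frac1q,
\]
so that \eqref{e:scaling} reads $\kappa(p,q)=1-\frac{2s}{d}$. As in \cite{BHLNS}, we mark the points
\[
O=(0,0),\quad A=(\tfrac{d-1}{d+1},\tfrac{d}{d+1}),\quad B=(1,0),\quad C=(0,1),\quad D=(\tfrac{d-2}{d},1)
\]
in the $(\frac1q,\frac1p)$-plane, the last two only for $d\geq2$; see Figure \ref{fig}. Open segments are written $(A,B)$, $(A,D)$ and so on. The interiors of the triangle $OAB$ and of the quadrilateral $OCDA$ are
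\begin{align*}
{\rm int}\,OAB&=\{(\tfrac1q,\tfrac1p)\in(0,1)^2:\kappa(p,q)<1,\ \alpha^*(p,q)<p\},\\
{\rm int}\,OCDA&=\{(\tfrac1q,\tfrac1p)\in(0,1)^2:\kappa(p,q)<1,\ \alpha^*(p,q)>p\}.
\end{align*}
The points $B$, $A$ and $D$ lie on the line $\kappa(p,q)=1$, where $\alpha^*(p,q)=\frac{2q}{q+1}$. Thus Theorem \ref{t:FS} gives \eqref{e:main} on $(A,B)$ with $\alpha=\alpha^*(p,q)$.
\end{notation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=4.6]
\fill[black!8] (0,0)--(0.5,0.75)--(1,0)--cycle;
\draw[->] (0,0)--(1.14,0) node[right] {$\frac1q$};
\draw[->] (0,0)--(0,1.12) node[above] {$\frac1p$};
\draw (0,1)--(0.3333,1)--(1,0);
\draw (0,0)--(0.5,0.75);
\draw[dashed] (0,0)--(0.588,0.618);
\draw[dashed] (0,0)--(0.862,0.207);
\draw[thick] (0.40,0.42)--(0.50,0.12);
\fill (0.45,0.27) circle (0.009) node[right] {$X$};
\fill (0.40,0.42) circle (0.009) node[right] {$X_+$};
\fill (0.50,0.12) circle (0.009) node[below right] {$X_-$};
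\fill (0.588,0.618) circle (0.009);
\fill (0.862,0.207) circle (0.009);
\node[below left] at (0,0) {$O$};
\node[above right] at (0.5,0.75) {$A$};
\node[below] at (1,0) {$B$};
\node[left] at (0,1) {$C$};
\node[above] at (0.3333,1) {$D$};
\end{tikzpicture}
\caption{The case $d=3$. The estimate at $X$ comes from Theorem \ref{t:FS} at the radial projections of $X_+$ and $X_-$ onto $(A,B)$.}
\label{fig}
\end{figure}

Our purpose is to give a simple proof of the following result of Bez, Hong, Lee, Nakamura and Sawano.

\begin{theorem}[{\cite[Theorem 1.5]{BHLNS}}]\label{t:main}
Let $s$ be given by \eqref{e:scaling}, and consider the assertion that \eqref{e:main} holds for every orthonormal system in $\dot H^s(\R^d)$ and every $\lambda\in\ell^\alpha$.
\begin{enumerate}
\item For $d\geq1$ and $(\frac1q,\frac1p)\in{\rm int}\,OAB$, it is true when $\alpha=\alpha^*(p,q)$ and false when $\alpha>\alpha^*(p,q)$.
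\item For $d\geq2$ and $(\frac1q,\frac1p)\in{\rm int}\,OCDA$, it is true when $\alpha<p$ and false when $\alpha>p$.
\end{enumerate}
\end{theorem}

The hard part is the estimate in (1). Combining Theorem \ref{t:FS} with Sobolev embedding never gives an exponent beyond $2$, whereas $\alpha^*(p,q)$ is unbounded near $O$. The proof in \cite{BHLNS} first sums frequency localised estimates to get a bound of restricted weak type. It then reopens the Schatten space proof of Theorem \ref{t:FS} to obtain a Lorentz space refinement, and finishes with three rounds of interpolation (complex, real, and complex again) in mixed-norm spaces. Bez, Lee and Nakamura \cite{BLN} put this strategy in an abstract form, with Lieb's Sobolev inequality for orthonormal functions \cite{Lieb} as the key additional input. Feng, Lee and Lee \cite{FLL} have extended the theorem to fractal measures in time.

Our proof also starts from Theorem \ref{t:FS}, but needs only its statement. The only other non-elementary ingredient for (1) is the Hardy--Littlewood maximal theorem.

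\subsection{A pointwise estimate}
Write $|D|=\sqrt{-\Delta}$ and let $M$ be the centred Hardy--Littlewood maximal operator on $\R^d$. The passage from $s=0$ to $s>0$ rests on the following inequality, in which time plays no role.

\begin{theorem}\label{t:pointwise}
Let $0<s<\frac d2$, and let $\varepsilon>0$ be such that the numbers $\kappa_\pm=1-\frac{2s}{d}\pm\varepsilon$ lie in $(0,1)$. Given a finite orthonormal system $(g_j)_j$ in $L^2(\R^d)$ and coefficients $\lambda_j\geq0$, put
\[
\rho_\pm=\sum_j\lambda_j^{1/\kappa_\pm}|g_j|^2 .
\]
Then, almost everywhere on $\R^d$,
\begin{equation}\label{e:pointwise}
\sum_j\lambda_j\big||D|^{-s}g_j\big|^2\leq C_{d,s,\varepsilon}\,(M\rho_+)^{\kappa_+/2}(M\rho_-)^{\kappa_-/2}.
\end{equation}
\end{theorem}

The idea of splitting a Riesz potential at a scale depending on the point, and controlling the small scales by $M$, is due to Hedberg \cite{Hedberg}. Bessel's inequality is a familiar way of bounding a density at a single scale; see \cite{Rumin} and \cite[Section 3]{BHLNS}. The closest argument we know is that of Gong, Hadama and Toyoshima \cite[Section 2.4]{GHT}. They prove a Hilbert space valued inequality of Hedberg type, with a maximal function for the high frequencies and a Besov norm of $L^\infty$ type for the low ones, and use it to obtain estimates with $\lambda\in\ell^{p,1}$ on the segments $(O,A)$ and $(O,C)$.

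What we add is to bound both the small and the large scales by maximal functions, using a different power of the coefficients for each. This is what produces the $\ell^\alpha$ norm directly, with no restricted-type estimate to upgrade. The use of powers is suggested by the kinetic transport equation, where a power of a nonnegative solution is again a solution (see \cite{KeelTao}).

\begin{organisation}
Section \ref{s:pre} collects standard facts about Riesz potentials. Theorem \ref{t:pointwise} is proved in Section \ref{s:pointwise}, and Theorem \ref{t:main}, including its sharpness, in Section \ref{s:strong}. Section \ref{s:further}, on which these proofs do not depend, applies the same argument to the endpoint $\alpha=p$ and explains why two powers are needed.
\end{organisation}

\section{Preliminaries}\label{s:pre}

For $0<s<\frac d2$, the operator $|D|^{-s}$ is unitary from $L^2(\R^d)$ onto $\dot H^s(\R^d)$, commutes with $e^{it\Delta}$, and acts by convolution with a positive multiple of $|x|^{s-d}$. This kernel lies in $L^1+L^2$, so for $g\in L^2$ the convolution converges absolutely almost everywhere. Let $m_rg(x)$ be the mean of $g$ over the ball with centre $x$ and radius $r$. The identity $|y|^{s-d}=(d-s)\int_{|y|}^\infty r^{s-d-1}\,\mathrm{d}r$ and Fubini's theorem give
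\begin{equation}\label{e:riesz}
|D|^{-s}g(x)=c_{d,s}\int_0^\infty r^s\,m_rg(x)\,\frac{\mathrm{d}r}{r}\qquad\text{for almost every $x$}.
\end{equation}
We also recall the maximal theorem and the Hardy--Littlewood--Sobolev inequality \cite[Chapters I and V]{Stein}: if $1<a<b<\infty$ and $\sigma=\frac da-\frac db$, then
\begin{equation}\label{e:standard}
\|Mh\|_{L^a}\lesssim\|h\|_{L^a},\qquad \big\||D|^{-\sigma}h\big\|_{L^b}\lesssim\|h\|_{L^a}.
\end{equation}

\begin{notation}
We abbreviate $\|\cdot\|_{L^p_tL^q_x}$ to $\|\cdot\|_{p,q}$. For finite $p,q$ with $\kappa(p,q)\leq1$, and $s$ given by \eqref{e:scaling}, we denote by $\mathcal O(p,q;\alpha)$ the statement that
\[
\bigg\|\sum_j\lambda_j\big||D|^{-s}e^{it\Delta}g_j\big|^2\bigg\|_{p,q}\lesssim\|\lambda\|_{\ell^\alpha}
\]
for all finite orthonormal systems $(g_j)_j$ in $L^2(\R^d)$ and all $\lambda_j\geq0$. This is equivalent to the assertion in Theorem \ref{t:main}: put $g_j=|D|^sf_j$, replace $\lambda_j$ by $|\lambda_j|$, and use monotone convergence. It remains true when $\alpha$ is decreased.
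\end{notation}

The following use of Sobolev embedding, noted in \cite[Section 1.4]{BHLNS}, is needed for part (2) of Theorem \ref{t:main} but not for part (1).

\begin{lemma}\label{l:sobolev}
If $1<\widetilde q<q<\infty$ and $\kappa(p,\widetilde q)\leq1$, then $\mathcal O(p,\widetilde q;\alpha)$ implies $\mathcal O(p,q;\alpha)$.
\end{lemma}

\begin{proof}
Let $\sigma=\frac{d}{2\widetilde q}-\frac{d}{2q}$, so that $s-\sigma$ is the regularity attached to $(p,\widetilde q)$, and put $u_j=|D|^{-(s-\sigma)}e^{it\Delta}g_j$. Since $|D|^{-\sigma}$ has a positive kernel, Minkowski's inequality gives
\[
\bigg(\sum_j\lambda_j\big||D|^{-\sigma}u_j\big|^2\bigg)^{1/2}\leq|D|^{-\sigma}\bigg[\bigg(\sum_j\lambda_j|u_j|^2\bigg)^{1/2}\bigg].
\]
The claim follows because $|D|^{-\sigma}$ maps $L^{2\widetilde q}$ to $L^{2q}$, by \eqref{e:standard}.
\end{proof}

\section{The pointwise estimate: Proof of Theorem \ref{t:pointwise}}\label{s:pointwise}

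Fix a point $x$ at which $M\rho_\pm$ are finite and \eqref{e:riesz} holds for each $g_j$. For $r>0$, the number $m_rg_j(x)$ is the inner product of $g_j$ with the indicator function of a ball of radius $r$ divided by its volume. Hence Bessel's inequality gives
\[
\sum_j|m_rg_j(x)|^2\lesssim r^{-d}.
\]
On the other hand, $|m_rg_j|^2\leq m_r(|g_j|^2)$ by the Cauchy--Schwarz inequality, so
\[
\sum_j\lambda_j^{1/\kappa_\pm}|m_rg_j(x)|^2\leq m_r\rho_\pm(x)\leq M\rho_\pm(x).
\]
Combine these bounds by H\"older's inequality in $j$. As $d(1-\kappa_\pm)=2s\mp d\varepsilon$, we obtain, for either choice of sign,
\begin{align*}
\sum_j\lambda_j|m_rg_j(x)|^2
&\leq\bigg(\sum_j\lambda_j^{1/\kappa_\pm}|m_rg_j(x)|^2\bigg)^{\kappa_\pm}\bigg(\sum_j|m_rg_j(x)|^2\bigg)^{1-\kappa_\pm}\\
&\lesssim H_\pm^2\,r^{-2s\pm d\varepsilon},
\end{align*}
where $H_\pm=(M\rho_\pm(x))^{\kappa_\pm/2}$. By \eqref{e:riesz} and Minkowski's inequality,
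\begin{align*}
\bigg(\sum_j\lambda_j\big||D|^{-s}g_j(x)\big|^2\bigg)^{1/2}
&\lesssim\int_0^\infty r^s\bigg(\sum_j\lambda_j|m_rg_j(x)|^2\bigg)^{1/2}\frac{\mathrm{d}r}{r}\\
&\lesssim\int_0^\infty\min\big\{H_+r^{d\varepsilon/2},H_-r^{-d\varepsilon/2}\big\}\,\frac{\mathrm{d}r}{r}\\
&=\frac{4}{d\varepsilon}(H_+H_-)^{1/2}.
\end{align*}
Squaring gives \eqref{e:pointwise}. \qed

\section{The Strichartz estimates: Proof of Theorem \ref{t:main}}\label{s:strong}

\subsection{Sufficiency}
If $\kappa=\kappa(p,q)$, then $(\frac{1}{\kappa q},\frac{1}{\kappa p})$ is the radial projection of $(\frac1q,\frac1p)$ from $O$ onto the line through $A$ and $B$. The two estimates assumed in the next proposition are therefore estimates with $s=0$.

\begin{proposition}\label{p:transfer}
Let $X_\pm=(\frac{1}{q_\pm},\frac{1}{p_\pm})\in(0,1)^2$ have midpoint $X=(\frac1q,\frac1p)$, and suppose that $\kappa_\pm=\kappa(p_\pm,q_\pm)$ satisfy $\kappa_-<\kappa_+<1$. If
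\[
\mathcal O(\kappa_\pm p_\pm,\kappa_\pm q_\pm;\kappa_\pm\alpha)
\]
holds for both signs, then $\mathcal O(p,q;\alpha)$ holds.
\end{proposition}

\begin{proof}
The average of $\kappa_+$ and $\kappa_-$ is $\kappa(p,q)=1-\frac{2s}{d}$. So, for each $t$, Theorem \ref{t:pointwise} applies to the orthonormal system $(e^{it\Delta}g_j)_j$, with
\[
\rho_\pm=\sum_j\lambda_j^{1/\kappa_\pm}|e^{it\Delta}g_j|^2
\]
and $M$ acting in $x$. By H\"older's inequality in $x$ and $t$,
\[
\bigg\|\sum_j\lambda_j\big||D|^{-s}e^{it\Delta}g_j\big|^2\bigg\|_{p,q}
\lesssim\prod_\pm\big\|(M\rho_\pm)^{\kappa_\pm}\big\|_{p_\pm,q_\pm}^{1/2}
=\prod_\pm\|M\rho_\pm\|_{\kappa_\pm p_\pm,\kappa_\pm q_\pm}^{\kappa_\pm/2}.
\]
Since $\kappa_\pm q_\pm=1+\frac{2q_\pm}{dp_\pm}>1$, the maximal theorem and the hypothesis yield
\[
\|M\rho_\pm\|_{\kappa_\pm p_\pm,\kappa_\pm q_\pm}
\lesssim\|\rho_\pm\|_{\kappa_\pm p_\pm,\kappa_\pm q_\pm}
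\lesssim\big\|(\lambda_j^{1/\kappa_\pm})_j\big\|_{\ell^{\kappa_\pm\alpha}}
=\|\lambda\|_{\ell^\alpha}^{1/\kappa_\pm}.
\]
Thus each of the two factors is $\lesssim\|\lambda\|_{\ell^\alpha}^{1/2}$.
\end{proof}

\subsection*{The region ${\rm int}\,OAB$}
Let $(\frac1q,\frac1p)\in{\rm int}\,OAB$ and $\alpha=\alpha^*(p,q)$. Set
\[
\frac{1}{q_\pm}=\frac1q\mp\varepsilon,\qquad\frac{1}{p_\pm}=\frac1p\pm d\varepsilon,
\]
with $\varepsilon>0$ so small that both points $X_\pm$ stay in ${\rm int}\,OAB$. Then
\[
\kappa_\pm=\kappa(p,q)\pm\varepsilon<1,\qquad\alpha^*(p_\pm,q_\pm)=\alpha.
\]
The radial projections of $X_\pm$ lie on $(A,B)$, and $\alpha^*(\kappa_\pm p_\pm,\kappa_\pm q_\pm)=\kappa_\pm\alpha$ by homogeneity. Hence the two hypotheses of Proposition \ref{p:transfer} are instances of Theorem \ref{t:FS}, and $\mathcal O(p,q;\alpha)$ follows. \qed

\subsection*{The region ${\rm int}\,OCDA$}
Let $d\geq2$, $(\frac1q,\frac1p)\in{\rm int}\,OCDA$ and $\alpha<p$. By Lemma \ref{l:sobolev}, it is enough to prove $\mathcal O(p,\widetilde q;\alpha)$ for one $\widetilde q\in(1,q)$ with $\kappa(p,\widetilde q)\leq1$.

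Suppose that $p>\frac{d+1}{d}$, and note that $q>\frac{dp}{d-1}$. As $\widetilde q$ increases to $\frac{dp}{d-1}$, the point $(\frac{1}{\widetilde q},\frac1p)$ approaches $(O,A)$ from within ${\rm int}\,OAB$, and $\alpha^*(p,\widetilde q)\to p$. So the estimate just proved provides a suitable $\widetilde q$.

Suppose instead that $1<p\leq\frac{d+1}{d}$, and define $\widetilde q\in(1,q)$ by $\kappa(p,\widetilde q)=1$. The required estimate now has $s=0$ and is due to Frank and Sabin \cite{FS2}. We include their argument, with H\"older's inequality in place of interpolation. Take $p_0>\frac{d+1}{d}$ and $p_1\in(1,p)$, define $q_i$ by $\kappa(p_i,q_i)=1$, and let $\alpha_0=\alpha^*(p_0,q_0)$. Define $\theta\in(0,1)$ and $\beta$ by
\[
\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad\frac1\beta=\frac{1-\theta}{\alpha_0}+\theta,
\]
so that also $\frac{1}{\widetilde q}=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}$. With $u_j=e^{it\Delta}g_j$, H\"older's inequality in $j$, $x$ and $t$ gives
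\[
\bigg\|\sum_j\lambda_j|u_j|^2\bigg\|_{p,\widetilde q}
\leq\bigg\|\sum_j\lambda_j^{\beta/\alpha_0}|u_j|^2\bigg\|_{p_0,q_0}^{1-\theta}\bigg\|\sum_j\lambda_j^{\beta}|u_j|^2\bigg\|_{p_1,q_1}^{\theta}
\lesssim\|\lambda\|_{\ell^\beta}.
\]
Here we used Theorem \ref{t:FS} for the first factor, and the triangle inequality with \eqref{e:classical} for the second. When $p_0\downarrow\frac{d+1}{d}$ and $p_1\downarrow1$, we have $\alpha_0\to\frac{d+1}{d}$ and therefore
\[
\frac1\beta-\frac1p=(1-\theta)\bigg(\frac{1}{\alpha_0}-\frac{1}{p_0}\bigg)+\theta\bigg(1-\frac{1}{p_1}\bigg)\to0.
\]
We may thus arrange that $\beta>\alpha$, which gives $\mathcal O(p,\widetilde q;\alpha)$. \qed

\subsection{Necessity}
Assume that \eqref{e:main} holds for all orthonormal systems in $\dot H^s(\R^d)$. We test it on two finite systems, with all coefficients equal to $1$. The first is the wave packet example of \cite{BHLNS}, and the second is a standard scaling example.

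\subsection*{Necessity of $\alpha\leq\alpha^*(p,q)$}
Fix $\varphi$ with $\widehat\varphi\in C_c^\infty(\{|\xi|<\frac12\})$ and $\varphi(0)\neq0$. For a positive integer $R$ and each of the $R^d$ points $v\in R^{-1}\mathbb Z^d\cap[1,2)^d$, let
\[
f_v(x)=c_vR^{-d/2}e^{iv\cdot x}\varphi(x/R).
\]
The Fourier supports are disjoint and contained in $\{|\xi|\sim1\}$, so $(f_v)_v$ is orthonormal in $\dot H^s$ for suitable $c_v\sim1$. By Galilean invariance and the continuity of $e^{it\Delta}\varphi(x)$ at $(x,t)=(0,0)$, there is $c>0$, independent of $R$ and $v$, such that
\[
|e^{it\Delta}f_v(x)|=c_vR^{-d/2}\Big|\big(e^{iR^{-2}t\Delta}\varphi\big)\Big(\frac{x-2tv}{R}\Big)\Big|\gtrsim R^{-d/2}\qquad\text{for $|x|,|t|\leq cR$}.
\]
Hence $\sum_v|e^{it\Delta}f_v|^2\gtrsim1$ on this set, and \eqref{e:main} gives $R^{\frac1p+\frac dq}\lesssim R^{\frac d\alpha}$. Since $R$ is arbitrary, $\alpha\leq\alpha^*(p,q)$. \qed

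\subsection*{Necessity of $\alpha\leq p$}
Fix $f$ with $\widehat f\in C_c^\infty(\{1<|\xi|<2\})$ and $\|f\|_{\dot H^s}=1$. The functions $f_j(x)=2^{j(\frac d2-s)}f(2^jx)$, $1\leq j\leq N$, have disjoint Fourier supports and are orthonormal in $\dot H^s$. Let $I_j=[4^{-j},4^{1-j})$. By \eqref{e:scaling} and a change of variables,
\[
\big\||e^{it\Delta}f_j|^2\big\|_{L^p_t(I_j;L^q_x)}=\big\||e^{it\Delta}f|^2\big\|_{L^p_t(I_0;L^q_x)}>0.
\]
The intervals $I_j$ are disjoint, so \eqref{e:main} gives $N^{1/p}\lesssim N^{1/\alpha}$. Since $N$ is arbitrary, $\alpha\leq p$. This completes the proof of Theorem \ref{t:main}. \qed

\section{Further results and remarks}\label{s:further}

\subsection{The endpoint $\alpha=p$}
Theorem \ref{t:main}(2) leaves out $\alpha=p$, a case which has been settled in recent preprints. On the segment $(A,D)$, where $s=0$, the estimate is due to Hadama and Toyoshima \cite{HT} for $d\geq3$, and to Gong, Hadama and Toyoshima \cite{GHT} for $d=2$. In ${\rm int}\,OCDA$ it is due to Feng, Lee and Lee \cite{FLL} for $d\geq3$, and to Gong \cite{Gong2} for $d=2$; see also \cite{Gong1} for $p=2$. Proposition \ref{p:transfer} shows that here, too, the case $s>0$ is a consequence of the case $s=0$.

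\begin{proposition}
Let $d\geq2$. If $\mathcal O(p,q;p)$ holds at every point of $(A,D)$, then it holds at every point of ${\rm int}\,OCDA$.
\end{proposition}

\begin{proof}
For $(\frac1q,\frac1p)$ in the interior of the triangle $OAD$, take $p_\pm=p$ and $\frac{1}{q_\pm}=\frac1q\pm\varepsilon$ with $\varepsilon>0$ small. Then $\kappa_\pm=\kappa(p,q)\pm\varepsilon<1$ and the radial projections of $X_\pm$ lie on $(A,D)$. So $\mathcal O(\kappa_\pm p,\kappa_\pm q_\pm;\kappa_\pm p)$ holds by assumption, and Proposition \ref{p:transfer} gives $\mathcal O(p,q;p)$. For any other point of ${\rm int}\,OCDA$ there is $\widetilde q<q$ with $(\frac{1}{\widetilde q},\frac1p)$ in the interior of $OAD$, and Lemma \ref{l:sobolev} applies.
\end{proof}

\subsection{The need for two powers}
Theorem \ref{t:pointwise} is false for $\varepsilon=0$. Otherwise, with $\frac1q=1-\frac{2s}{d}$, the weak $(1,1)$ bound for $M$ would give
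\[
\bigg\|\sum_j\lambda_j\big||D|^{-s}g_j\big|^2\bigg\|_{L^{q,\infty}(\R^d)}\lesssim\|\lambda\|_{\ell^q}
\]
for all orthonormal systems in $L^2(\R^d)$, contradicting \cite[Proposition 7.1]{BHLNS}. Our proof of Theorem \ref{t:main}(1) accordingly needs room to move in both directions along a level line of $\alpha^*$. This room disappears on the edges $(O,A)$ and $(O,B)$, which agrees with the counterexamples on those edges in \cite[Sections 5 and 7]{BHLNS}.

\end{document}
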